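# 1-String $B_2$-VPG Representation of Planar Triangulations Together with Their Duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl and Derka represented every planar graph by orthogonal curves with at most two bends that cross exactly once per edge. Gonçalves, Isenmann and Pennarun later showed that L-shapes suffice. We prove a common strengthening that applies to non-planar graphs. The vertices of a plane triangulation are drawn as L-shapes, and its faces as curves with at most two bends. There is one crossing for each edge, each vertex–face incidence and each dual edge in a prescribed set, and there are no other crossings. The prescribed set is arbitrary, provided that none of its edges crosses a separating triangle. In particular, every 4-connected triangulation has a 1-string $B_2$-VPG representation simultaneously with its whole dual. The graph so represented has $4N-8$ edges on $N$ vertices.

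## 1 Preliminaries

In a *string representation* of a graph, vertices are curves in the plane, and two curves meet exactly when their vertices are adjacent. It is a *1-string* representation if adjacent curves have a single common point, where they cross. It is a *$B_k$-VPG* representation if every curve consists of horizontal and vertical segments and has at most $k$ bends.

Ehrlich, Even and Tarjan [7] found string representations of all planar graphs. Chalopin, Gonçalves and Ochem [4] obtained 1-string representations, and Chalopin and Gonçalves [3] did so with straight segments. For orthogonal curves, Chaplick and Ueckerdt [5] achieved two bends, and Biedl and Derka [1] achieved two bends together with the 1-string property. Gonçalves, Isenmann and Pennarun [8] then showed that every curve can be an *L*, that is, a vertical segment together with a horizontal segment leaving its lower end to the right. A triangle needs a bend, so this settles the number of bends for planar graphs.

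We ask instead how much more than a planar graph can be represented. A classical way to strengthen a representation theorem is to represent a plane graph and its dual at once. This has been done with circles [2] and with triangles [9]. The union of a plane graph, its dual and their incidences is the *vertex–face graph*, studied by Ringel [10]. It is 1-planar, meaning that it can be drawn with at most one crossing per edge.

Not all 1-planar graphs are string graphs, as $K_5$ with every edge subdivided shows; see Derka's thesis [6] for string representations of such graphs. Moreover, a closed curve drawn around a face crosses each of its neighbours an even number of times. We know of no earlier 1-string representation of the vertex–face graphs treated here.

**Our Results.** A *triangulation* is a simple plane graph with at least four vertices in which all faces are triangles. A triangle is *separating* if there are vertices on both sides of it.

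Let $T$ be a triangulation and let $D\subseteq E(T)$. The graph $T^D$ has as its vertices the vertices and faces of $T$, including the outer-face. Its edges are

- the edges of $T$,
- an edge from each face to each of its three vertices, and
- for each $e\in D$, an edge between the two faces at $e$.

**Theorem 1.** *Let $T$ be a triangulation, and let $D$ be any set of edges none of which lies on a separating triangle. Then $T^D$ has a 1-string $B_2$-VPG representation in which every vertex of $T$ is an L.*

Every planar graph is an induced subgraph of a triangulation, so Theorem 1 contains the main theorem of [1] and the L-representation theorem of [8]. The graph $T^\emptyset$ is maximal planar, so $T^D$ is non-planar whenever $D\ne\emptyset$. If there are no separating triangles, then we can take $D=E(T)$.

**Theorem 2.** *The vertex–face graph of every 4-connected triangulation has a 1-string $B_2$-VPG representation.*

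If $T$ has $n$ vertices, then this graph has $N=3n-4$ vertices and $12n-24=4N-8$ edges, which is the maximum for a 1-planar graph. We do not know whether Theorem 2 holds for all triangulations.

We use the decomposition of [8], and the curves for the vertices of $T$ essentially follow that paper. The staircase of bends in Section 3.1 is the tangling operation of [1]. Recursing into separating triangles within small reserved regions goes back to [4]. The new part is the routing of the face curves, and the invariants that let them meet across the pieces of the decomposition.

## 2 Definitions and Basic Results

Fix $T$ and $D$ as in Theorem 1. We write $\mathbf{x}$ for the curve of a vertex or face $x$. A single segment counts as an L, since a very short second segment can be attached at the end of the construction.

### 2.1 2-Sided Disks

A *triangulated disk* is a plane graph that is bounded by a cycle and whose interior faces are triangles. A *chord* is an interior edge with both ends on the outer cycle.

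**Definition 3 (2-sided disk [8]).** A *2-sided disk* is a triangulated disk without separating triangles whose outer cycle is labelled $a_1,\dots,a_p,b_q,\dots,b_1$, with $p,q\ge1$, so that no chord joins two $a$'s or two $b$'s.

The paths $b_1,\dots,b_q$ and $a_1,\dots,a_p$ are the *sides*, always listed in this order. Their edges are the *side edges*. We call $b_1a_1$ the *base edge* and $b_qa_p$ the *head edge*. The interior faces at these edges are the *base face* and the *head face*.

The following is the decomposition lemma of [8, Section 2], with the trivial case of a triangle included.

**Lemma 4 ([8]).** *Every 2-sided disk $K$ satisfies one of the following.*

- **(B)** *We have $q\ge2$, and the neighbours of $b_q$, in order, are $b_{q-1},c_1,\dots,c_k,c_{k+1}=a_p$ for some $k\ge0$. The graph $K-b_q$ is either the base edge or a 2-sided disk with sides $b_1,\dots,b_{q-1}$ and $a_1,\dots,a_p,c_k,\dots,c_1$.*
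- **(A)** *Statement (B) holds with the two sides exchanged.*
- **(C)** *We have $p,q\ge2$. The third vertex $d$ of the head face is interior, and it has neighbours $a_i$ and $b_j$ with $i<p$ and $j<q$. These can be chosen so that $K$ consists of the head face and three 2-sided disks:*
  - *$K'$, with sides $b_1,\dots,b_j$ and $a_1,\dots,a_i,d$;*
  - *$K_b$, with sides $b_j,\dots,b_q$ and $d$;*
  - *$K_a$, with sides $d$ and $a_i,\dots,a_p$.*

*If $p=1$ then (B) holds, and if $q=1$ then (A) holds.*

Let $\Delta$ be a triangle of $T$ with a vertex inside. Take the part of $T$ on and inside $\Delta$, and delete all vertices that lie inside some other triangle of this part. The result is the *core* of $\Delta$. It has at least four vertices and no separating triangle. Hence it is a 2-sided disk for every labelling of $\Delta$ as $b_1,b_2,a_1$.

From now on, every disk $K$ consists of interior faces of one core. Such a face is *empty* if it is a face of $T$, and *full* otherwise. A full face is a separating triangle of $T$, so **no edge of a full face belongs to $D$**.

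Let $G_K$ be the part of $T^D$ within the region of $K$, without the side edges. Thus its vertices are the vertices and faces of $T$ in this closed region. Its edges are the non-side edges of $T$ in the region, the incidences of these faces, and the edges of $T^D$ between two of these faces.

### 2.2 Frames and Ports

Let $\Theta$ be an axis-parallel rectangle. A *row* is a horizontal segment that starts on the left side of $\Theta$. A *column* is a vertical segment that starts on its bottom side.

In our drawings, only rows meet the left side and only columns meet the bottom side. Hence sufficiently thin strips along these sides meet only rows and only columns, respectively. We call these strips the *left margin* and the *bottom margin*. They may be taken as thin as needed.

**Definition 5 (Frame).** A *frame* for $K$ is a rectangle $\Theta$ with a finite set of *old* curves, such that a row of $\mathbf{b}_1$ crosses a column of $\mathbf{a}_1$ inside $\Theta$, and nothing else meets the left or bottom side. The frame is *clean* if these two segments traverse $\Theta$ from side to side and nothing else meets $\Theta$.

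**Definition 6 (Port).** Suppose that the rows are $\mathbf{b}_1,\dots,\mathbf{b}_q$ from top to bottom, and the columns are $\mathbf{a}_1,\dots,\mathbf{a}_p$ from right to left. A face curve is a *port* if it has an end inside $\Theta$ such that:

1. the end lies below $\mathbf{b}_{q-1}$ (if $q\ge2$) and to the left of $\mathbf{a}_{p-1}$ (if $p\ge2$);
2. the end points left or down, and it can be prolonged straight to the boundary of $\Theta$ without meeting a curve.

### 2.3 Layouts

A disk is drawn in one of three *modes*.

- *Plain mode* has no prerequisites.
- In *entry mode*, the base edge is in $D$, and we are given an old curve that is a port of the frame.
- In *exit mode*, the base edge is in $D$, and the frame is clean.

The last two modes connect the base face to the face on the other side of the base edge.

**Definition 7 (Layout).** A *layout* of $K$ in a frame $\Theta$ adds curves in $\Theta$ for all vertices of $G_K$ other than $b_1,a_1$, subject to the following conditions.

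- **(L1)** Together with $\mathbf{b}_1$ and $\mathbf{a}_1$, the new curves form a 1-string representation of $G_K$. New vertex curves are L's, and new face curves have at most two bends. The old curves are unchanged, and new curves meet no old curve besides $\mathbf{b}_1,\mathbf{a}_1$. There is one exception: in entry mode, the given port is prolonged straight, so that it crosses the curve of the base face once and gains no other intersection.
- **(L2)** The curves $\mathbf{b}_2,\dots,\mathbf{b}_q$ are rows, following $\mathbf{b}_1$ from top to bottom. The curves $\mathbf{a}_2,\dots,\mathbf{a}_p$ are columns, following $\mathbf{a}_1$ from right to left. No other new curve meets the left or bottom side.
- **(L3)** If a side edge $b_{m-1}b_m$ is in $D$, then the first curve that crosses $\mathbf{b}_{m-1}$, counted from the left side, is that of the interior face at this edge. The same holds for $a_{m-1}a_m$, counted from the bottom side.
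- **(L4)** If the head face is empty, then its curve is a port.
- **(L5)** In exit mode, the curve of the base face has one bend. It ends perpendicularly on the top or right side of $\Theta$, above $\mathbf{b}_1$ and to the right of $\mathbf{a}_1$. We call it the *exit curve*. In every mode, all other new curves cross $\mathbf{b}_1$ only to the left of $\mathbf{a}_1$, and cross $\mathbf{a}_1$ only below $\mathbf{b}_1$.
- **(L6)** If $p=1$, then:
  - (a) The row $\mathbf{b}_q$ ends on the right side of $\Theta$.
  - (b) The port in (L4) points down. Except in exit mode, its end lies to the right of $\mathbf{a}_1$.
  - (c) To the right of $\mathbf{a}_1$, only the curve of the head face may cross $\mathbf{b}_q$, and only if $b_q$ has degree two in $K$. It then does so with an end segment that crosses nothing else. The preceding segment lies at a height between $\mathbf{b}_{q-1}$ and $\mathbf{b}_q$, and it can be prolonged to the right side without meeting a curve.

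  If $q=1$, then the reflected statements hold.

Here and below, *reflected* refers to the reflection in the line $y=x$. It exchanges rows with columns and the $b$'s with the $a$'s, and it maps L's to L's.

## 3 Constructions for 2-Sided Disks

**Lemma 8.** *Every disk $K$ has a layout in every frame and in every applicable mode. If $p=1$, then $\mathbf{b}_q$ can be placed arbitrarily close to the bottom side. The reflected statement holds if $q=1$.*

We use induction, first on the number of vertices of $T$ inside full faces of $K$, and then on $|V(K)|$. The hypothesis thus applies to the smaller disks of Lemma 4 and to the core of each full face of $K$. One consequence will be used twice.

**Claim 9.** *Let $(s,x,t)$ be a full face of $K$. Suppose that a vertical segment of $\mathbf{t}$ is crossed by a horizontal segment of $\mathbf{s}$ and, lower down, by one of $\mathbf{x}$. Suppose also that no other curve meets the piece of $\mathbf{t}$ between these crossings. Then the vertices and faces of $T$ inside $(s,x,t)$ can be added, with all their edges in $T^D$, in an arbitrarily small neighbourhood of this piece. The added curves have the shapes required by (L1), and they cross $\mathbf{s}$ only to the left of $\mathbf{t}$.*

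*Proof.* Lay out the core of $(s,x,t)$ in a separate clean frame, in plain mode, with $b_1=s$, $b_2=x$ and $a_1=t$. By (L2) and (L6a), these three curves are segments that traverse the frame.

A thin rectangle around the given piece meets only $\mathbf{s},\mathbf{x},\mathbf{t}$, and it meets them in the same pattern. Map the frame onto this rectangle, using an increasing homeomorphism in each coordinate, so that the three segments match. This preserves shapes and crossings. No edge of $T^D$ is missing, since no edge of $(s,x,t)$ is in $D$. The last assertion follows from (L5). ∎

We now apply Lemma 4, choosing (B) if $p=1$ and (A) if $q=1$. Case (A) is the reflection of Case (B), so two cases remain.

### 3.1 Case (B): Adding a Row

Write $v=b_q$ and $s=b_{q-1}$. The faces of $K$ at $v$ are
$$f_0=(s,v,c_1)\qquad\text{and}\qquad f_m=(v,c_m,c_{m+1})\quad(1\le m\le k).$$

Suppose first that $K$ is a triangle and we are in exit mode. Then $f_0$ is empty. Draw $\mathbf{v}$ from side to side below $\mathbf{b}_1$. Start $\mathbf{f}_0$ below $\mathbf{v}$ and to the left of $\mathbf{a}_1$. Lead it up across $\mathbf{v}$ and $\mathbf{b}_1$, and then right across $\mathbf{a}_1$ to the side of $\Theta$. Its lower end makes it a port, and all conditions hold.

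In all other cases, begin by laying out $K-v$ in the given frame and mode. There is nothing to draw if $K-v$ is an edge. Now $\mathbf{s}$ is the lowest row, and $\mathbf{c}_1,\dots,\mathbf{c}_{k+1}$ are the leftmost columns, from left to right. Fix a left margin $M_\ell$ and a bottom margin $M$ of this drawing.

The curve $\mathbf{f}_0$ may have to cross an existing port $\mathbf{g}$:

- If $K-v$ is a disk and $sc_1\in D$, then $\mathbf{g}$ is the port given by (L4).
- If $K-v$ is an edge and we are in entry mode, then $\mathbf{g}$ is the given port.
- Otherwise there is no $\mathbf{g}$.

The construction has four steps; see Figure 1.

```
       f0    c1   f1   c2   f2  c3
       │     │    │    │    │   │
 s  ───┼─────┼─   │    │    │   │
       │     │    │    │    │   │
       └─────┼────┼─┐  │    │   │
 v  ─────────┼────┼─┼──┼────┼───┼────
             │    │ ╵  │    │   │
             └────┼────┼─   │   │
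                  └────┼────┼─  │
                       └────┼───┼─
                            └───┼──┐
                                │  ╵
```
*Figure 1. Case (B) with $k=2$, all faces empty, and $vc_1,vc_2\in D$.*

**Step 1: The curve of $v$.** We make $\mathbf{v}$ a row in $M$. If $p=1$, it ends on the right side of $\Theta$. Otherwise it ends slightly to the left of $\mathbf{a}_{p-1}$, and further right than the end of $\mathbf{g}$.

If $f_0$ is empty, simply draw this row.

If $f_0$ is full, take the rectangle that has the same lower left corner as $\Theta$ and reaches slightly above $\mathbf{s}$ and slightly to the right of $\mathbf{c}_1$. It is a frame for the core of $f_0$, labelled $b_1=s$, $b_2=v$, $a_1=c_1$. Lay out this core in plain mode, with $\mathbf{v}$ in $M$. By (L6a), we can then prolong $\mathbf{v}$ as required.

Either way, $\mathbf{v}$ crosses exactly the columns $\mathbf{c}_1,\dots,\mathbf{c}_{k+1}$.

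**Step 2: The path $c_1,\dots,c_{k+1}$ and its empty faces.** In a bottom margin of the current drawing, choose heights
$$y_1>y_1'>y_2>y_2'>\dots>y_k>y_k'.$$
For $1\le m\le k$, cut off $\mathbf{c}_m$ at height $y_m$, turn it right, and end it just after it crosses $\mathbf{c}_{m+1}$. This makes $\mathbf{c}_m$ an L.

For each empty $f_m$ with $m\ge1$, draw a vertical segment very close to $\mathbf{c}_{m+1}$, on its left, with lower end at height $y_m'$. For $m=1$, keep it further right than the end of $\mathbf{g}$.

- If $c_mc_{m+1}\notin D$, its upper end is just above $\mathbf{v}$.
- If $c_mc_{m+1}\in D$, it continues upwards until it has crossed the curve of the other face at this edge. By (L3) for $K-v$, it meets nothing else on the way.

This segment also crosses $\mathbf{v}$ and the horizontal segment of $\mathbf{c}_m$.

At height $y_m'$, turn $\mathbf{f}_m$ right and cross $\mathbf{c}_{m+1}$. If $m<k$ and $vc_{m+1}\in D$, continue until the vertical segment of $\mathbf{f}_{m+1}$ has been crossed. If $m=k$, add a short downward segment just to the right of $\mathbf{a}_p$.

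**Step 3: The face $f_0$, if it is empty.** Choose a height $h$ in $M$, slightly above $\mathbf{v}$, and below the upper end of $\mathbf{f}_1$ if that curve exists. The curve $\mathbf{f}_0$ has three segments.

1. The first runs down in $M_\ell$, across $\mathbf{s}$, to height $h$.
2. The second runs right, across $\mathbf{c}_1$. If $k\ge1$ and $vc_1\in D$, it also crosses $\mathbf{f}_1$.
3. The third runs down across $\mathbf{v}$ and ends immediately.

If $\mathbf{g}$ points left, let the first segment start above the height of its end. If $\mathbf{g}$ points down, let the second segment reach further right than its end. By Definition 6, neither adjustment reaches another row or column. Prolong $\mathbf{g}$ until it has just crossed $\mathbf{f}_0$. It then stops above $\mathbf{v}$ and meets nothing else.

**Step 4: The remaining full faces.** Suppose that $f_m$ is full, where $m\ge1$. No curve meets $\mathbf{c}_{m+1}$ between its crossings with $\mathbf{v}$ and $\mathbf{c}_m$. Apply Claim 9 there.

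**Verification.** We have represented the edges $vc_m$ and $c_mc_{m+1}$, the three incidences of each empty $f_m$, and the interior of each full $f_m$. We have also represented the duals of those edges $sc_1$, $vc_m$ and $c_mc_{m+1}$ that lie in $D$ and in the interior of $K$. In entry mode, the given port crosses the curve of the base face. Each of these crossings occurs once, and there are no others. Every face curve has at most two bends. This proves (L1), and (L2) is immediate.

For (L3), the curves $\mathbf{b}_1,\dots,\mathbf{b}_{q-2}$ and $\mathbf{a}_1,\dots,\mathbf{a}_{p-1}$ received no new crossing. If $sv\in D$, then $f_0$ is empty, and $\mathbf{f}_0$ is the only curve that crosses $\mathbf{s}$ in $M_\ell$.

The head face is $f_k$. If it is empty, its curve ends pointing down, to the right of $\mathbf{a}_p$ and before the next column, with nothing below the end. This gives (L4) and (L6b).

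An exit curve of $K-v$ keeps its single bend and its end on the boundary. New crossings on $\mathbf{b}_1$ arise only if $s=b_1$, and they lie to the left of $\mathbf{c}_1$. New crossings on $\mathbf{a}_1$ lie below $\mathbf{s}$. Hence (L5) holds.

Finally, let $p=1$. Step 1 gives (L6a) and lets us place $\mathbf{v}$ as low as we wish. For (L6c) there are three possibilities.

- If $k\ge1$, all crossings on $\mathbf{v}$ lie on or to the left of $\mathbf{a}_1$. For Step 4 this follows from Claim 9.
- If $k=0$ and $f_0$ is full, the same follows from (L6c) for the core of $f_0$, in which $v$ has degree at least three.
- If $k=0$ and $f_0$ is empty, then only the third segment of $\mathbf{f}_0$ crosses $\mathbf{v}$ to the right of $\mathbf{a}_1$. The second segment can be prolonged freely within $M$.

### 3.2 Case (C): Cutting the Disk

Let $f=(b_q,d,a_p)$ be the head face. Lay out $K'$ in the given frame and mode. Its lowest row is $\mathbf{b}_j$, and its two leftmost columns are $\mathbf{d}$ and $\mathbf{a}_i$. Fix a bottom margin $M$ and heights $y_0<y_1<y_2<y_3$ in it.

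Choose abscissas $x_1<x_2$ slightly to the left of $\mathbf{a}_i$, and $x_3$ slightly to its right. We use two disjoint rectangles.

- The rectangle $\Theta_b$ extends from the left side of $\Theta$ to $x_1$. Vertically, it extends from $y_3$ to just below $\mathbf{b}_{j-1}$, or to the top of $\Theta$ if $j=1$. We choose it so that it contains the end of the port of $K'$, if there is one.
- The rectangle $\Theta_a$ extends from $x_2$ to $x_3$, and from the bottom of $\Theta$ to $y_1$.

Cut off $\mathbf{d}$ at height $y_0$ and lead it right, across $\mathbf{a}_i$, as far as $x_3$. Now $\mathbf{d}$ is an L. Moreover, $\Theta_b$ is a frame for $K_b$, and $\Theta_a$ is a clean frame for $K_a$.

**The disk $K_b$.** Lay it out in $\Theta_b$, with $\mathbf{b}_q$ in the interior of $M$. If $b_jd\in D$, use entry mode with the port of $K'$. This represents the dual of $b_jd$. Otherwise use plain mode.

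**The disk $K_a$.** Lay it out in $\Theta_a$, using exit mode if $da_i\in D$ and plain mode otherwise.

In exit mode, continue the exit curve upwards along the right side of $\mathbf{a}_i$. If it leaves $\Theta_a$ through the right side, this takes a second bend. Stop once it has crossed the curve of the face of $K'$ at $da_i$. By (L3) for $K'$, it meets nothing else, provided that $x_3$ was chosen close enough to $\mathbf{a}_i$. This represents the dual of $da_i$.

**The head edge.** By (L6a), $\mathbf{b}_q$ ends on the right side of $\Theta_b$, and $\mathbf{a}_p$ ends on the top side of $\Theta_a$. The part of $M$ above $y_1$ and between $x_1$ and $\mathbf{a}_i$ is still free. Prolong both curves into it until they cross.

```
            d           a_p       a_i
 b_j ───────┼─                    │
      K_b   │           │ ╷       │
 b_q ───────┼───────────┼─┼─      │
            │      │g_b │ │       │
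            │  ┌───┼────┼─┘       │
            │ ─┼── g_a  │         │
            └──┼────────┼─────────┼─
               ╵ f      │   K_a   │
```
*Figure 2. Case (C) with an empty head face. Only the ends of the ports $\mathbf{g}_a$ and $\mathbf{g}_b$ are shown.*

**The face $f$, if it is empty.** Start $\mathbf{f}$ close to the bottom of $\Theta$, slightly to the right of the vertical segment of $\mathbf{d}$. Lead it up across $\mathbf{d}$ to height $y_2$, then right across $\mathbf{a}_p$, and then up across $\mathbf{b}_q$. See Figure 2.

If $b_qd\in D$, let $\mathbf{g}_b$ be the port of $K_b$. By (L6b), it points down and its end lies to the right of $\mathbf{d}$. We may assume that the first segment of $\mathbf{f}$ is further left than this end. Prolong $\mathbf{g}_b$ across the horizontal segment of $\mathbf{f}$, and stop above $y_1$.

If $da_p\in D$, let $\mathbf{g}_a$ be the port of $K_a$. It points left, at a height below $y_1$. We may assume that $\mathbf{f}$ starts lower still. Prolong $\mathbf{g}_a$ until it has just crossed the first segment of $\mathbf{f}$.

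The two prolongations are separated by the height $y_1$, and they meet nothing else. The lower end of $\mathbf{f}$ makes it a port, as (L4) requires.

**The face $f$, if it is full.** We apply Claim 9 to the piece of $\mathbf{a}_p$ between $\mathbf{b}_q$ and $\mathbf{d}$, after clearing this piece as follows.

By the reflected form of (L6c), at most one face curve crosses the piece. It does so with an end segment that crosses nothing else. The preceding segment is vertical, lies between $\mathbf{a}_p$ and $\mathbf{a}_{p-1}$, and can be prolonged to the top of $\Theta_a$.

Delete the end segment. Prolong the vertical segment and $\mathbf{a}_p$ to slightly above $\mathbf{b}_q$, letting $\mathbf{b}_q$ end between them. Redraw the end segment across $\mathbf{a}_p$ at this new height. The same pairs of curves cross as before, and no bend was added. Now Claim 9 applies.

**Verification.** The three layouts represent $G_{K'}$, $G_{K_b}$ and $G_{K_a}$. In addition, we have represented the head edge, the incidences or the interior of $f$, and the duals of those edges among $b_jd,\ da_i,\ b_qd,\ da_p$ that lie in $D$. These are all edges of $G_K$, each represented once. So (L1) holds, and (L2) is immediate.

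Condition (L3) is inherited from the three layouts. Indeed, for a side edge $b_{m-1}b_m$ or $a_{m-1}a_m$ of $K$, the curve with index $m-1$ receives no further crossing once the disk containing this edge has been laid out.

For (L5), an exit curve of $K'$ keeps its single bend and its end on the boundary. Later crossings on $\mathbf{b}_1$ lie to the left of $\mathbf{d}$, and later crossings on $\mathbf{a}_1$ lie in $\Theta_a$. Condition (L6) is vacuous, since $p,q\ge2$.

This proves Lemma 8. ∎

## 4 From 2-Sided Disks to All Triangulations

*Proof of Theorem 1.* Let $o$ be the outer-face of $T$, label its vertices $b_1,b_2,a_1$, and let $K$ be the core of this triangle. Lay out $K$ in a clean frame $\Theta$, with $\mathbf{b}_1$ and $\mathbf{a}_1$ ending on the boundary. Use exit mode if $b_1a_1\in D$, and plain mode otherwise. Only the curve $\mathbf{o}$ and the edge $b_1b_2$ are still missing.

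Draw $\mathbf{o}$ in the shape of a C. Its vertical segment runs through the left margin and crosses $\mathbf{b}_1$ and $\mathbf{b}_2$. Its lower segment runs through the bottom margin to the right side and crosses $\mathbf{a}_1$. Its upper segment runs above $\Theta$ and ends beyond the right side. Up to three face curves must now be led to $\mathbf{o}$.

- Suppose $b_2a_1\in D$. The curve of the head face is a port pointing down, by (L6b). Prolong it across the lower segment.
- Suppose $b_1a_1\in D$. Continue the exit curve outside $\Theta$ and up across the upper segment. This takes at most one more bend.
- Suppose $b_1b_2\in D$. Since $p=1$, the layout was completed by Case (B), and the interior face at $b_1b_2$ is the face $f_0$ of that case. The first segment of $\mathbf{f}_0$ lies in $M_\ell$, and nothing lies above its upper end. Prolong it across the upper segment.

Finally, turn $\mathbf{b}_2$ upwards at a point to the left of $\mathbf{o}$, and let it cross $\mathbf{b}_1$. This makes $\mathbf{b}_2$ an L and completes the representation of $T^D$. ∎

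A 4-connected triangulation has no separating triangle, so Theorem 2 is the case $D=E(T)$.

## 5 Conclusions and Outlook

The L-representations of planar triangulations can be chosen to leave room for all faces and for most of the dual, at two bends per face and one crossing per edge. The drawing has $O(n)$ segments, and only the order of their coordinates matters. It therefore fits on an $O(n)\times O(n)$-grid.

The statement one would most like to have is that every vertex–face graph has a 1-string $B_2$-VPG representation. We have neither proved nor refuted it, even for triangulations. Our construction fails at separating triangles for a concrete reason. If the head face in Case (C) is full, then $\mathbf{d}$ shields the curve of the face of $T$ inside it at $b_qa_p$ from the face on the other side of this edge. Neither of these two faces is incident to $d$.

It also remains open whether the second bend of the face curves is necessary. If all curves in Theorem 2 could be L's, then these vertex–face graphs would also be intersection graphs of straight segments (see [8]).
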